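\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\KK}{{\mathcal K}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}

\title[Minimal systems at the edge of Li--Yorke chaos]{The structure of minimal systems at the edge of Li--Yorke chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37B05; Secondary: 37B10, 60G09}
\keywords{Li--Yorke pairs, scrambled sets, almost distal systems, structure theorem}

\begin{abstract}
We prove structure theorems of Furstenberg type for minimal systems that are not Li--Yorke chaotic. A minimal system has no Li--Yorke pair if and only if, up to an asymptotic extension, it is obtained from the one-point system by inverse limits and by isometric and asymptotic extensions through which asymptotic pairs lift. A minimal system whose scrambled sets are countable has a similar description, with proximal extensions whose fibres contain no uncountable $\delta$-scrambled set. Both results hold more generally for factor maps. The classical towers, built from closed sets, can create Li--Yorke pairs. Ours are built from measures and controlled by an exchangeable coupling.
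\end{abstract}

\maketitle

\section{Introduction}

Following Li and Yorke \cite{LY}, a dynamical system is called chaotic when it contains an uncountable scrambled set. Positive entropy and weak mixing both force this property, so the systems that fail it ought to be very orderly. Blanchard, Durand and Maass \cite{BDM} explored the border of chaos through examples. From constant-length substitutions, inverse limits and codings of rotations they obtained minimal systems with only finite or countable scrambled sets. Here we describe how every such minimal system is built.

A \emph{system} is a compact metric space $(X,d)$ with a homeomorphism $T$. (A minimal continuous map can be replaced by its natural extension, which changes none of the properties below.) Put
$$D(x,x')=\limsup_{n\to+\infty}d(T^nx,T^nx').$$
This is an invariant pseudo-metric, and a pair is \emph{asymptotic} when $D(x,x')=0$. As in \cite{AGHSY}, a set $S\subseteq X$ is \emph{proximal} if $\liminf_{n\to+\infty}\diam T^nF=0$ for every finite $F\subseteq S$. A \emph{Li--Yorke pair} is a proximal pair that is not asymptotic. A set is \emph{scrambled} if any two of its points form a Li--Yorke pair, and \emph{$\delta$-scrambled}, where $\delta>0$, if moreover $D\ge\delta$ on all these pairs. A system without Li--Yorke pairs is \emph{almost distal} \cite{BGKM}.

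The model for what follows is Furstenberg's theorem \cite{Fu}: a minimal system without proper proximal pairs is a tower of isometric extensions. Veech and Ellis \cite{Ve,El} extended it to point-distal systems by inserting almost one-to-one extensions. Allowing arbitrary proximal extensions leads to the PI systems of Ellis, Glasner and Shapiro \cite{EGS}. Almost distal systems were studied in \cite{BGKM,AAG}, and Akin, Glasner, Huang, Shao and Ye \cite{AGHSY} proved that a minimal system which is not Li--Yorke chaotic is PI. This places the system below a tower, but says nothing about the Li--Yorke pairs of the tower. There may be some even when the system has none, as we show in Section \ref{examples}.

We prove that the tower can be chosen as orderly as the system. For almost distal systems this gives an exact analogue of Furstenberg's theorem. \emph{A minimal system has no Li--Yorke pair if and only if it has an asymptotic extension which is a tower of isometric and asymptotic extensions, each of which lifts asymptotic pairs} (Corollary \ref{cor:ad} makes the lifting conditions precise).

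The class of systems with countable scrambled sets is not stable under countable products: if $\{x,y\}$ is a Li--Yorke pair, then $\{x,y\}^\N$ is scrambled. The stable notion is the following one. Call a system \emph{separably distal} if every proximal set is separable for $D$, that is, if no uncountable proximal set is $\delta$-scrambled for any $\delta$. This class contains all systems that are not Li--Yorke chaotic. It also contains the Auslander--Floyd system, which is chaotic but has no uncountable $\delta$-scrambled set \cite{LYe}. \emph{A minimal system is separably distal if and only if it has a proximal extension which is a tower of isometric and proximal extensions of separably distal systems} (Theorem \ref{main}). Thus a minimal system that is not Li--Yorke chaotic is assembled from isometric extensions and from proximal extensions whose fibres are separable for $D$.

The classical constructions replace the base of an extension by a system of closed subsets of the fibres. The Hausdorff metric notices a single point, so Li--Yorke pairs appear when different points separate at different times. We use measures instead, in the manner of Glasner \cite{Gl} and McMahon \cite{Mc}. Measures do not notice single points, but two measures on a fibre need not be related to each other at all. The main new step is to select measures that can be coupled along proximal sets, and to deduce from de Finetti's theorem that they inherit the property of the system.

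Section \ref{prelim} contains preliminaries. In Section \ref{towers} we adapt the arguments of Glasner and McMahon to build towers from arbitrary convex families of measures. The right family is constructed in Section \ref{haar}, and the structure theorems are proved in Section \ref{structure}. The last section contains two examples.

\section{Preliminaries about proximal sets and extensions}\label{prelim}

\subsection{General facts about proximal sets}

All metrics are bounded by $1$, and all transformations are called $T$. Factor maps are uniformly continuous for $D$ and send proximal sets to proximal sets. The proximal $r$-tuples form a $G_\delta$ subset of $X^r$, and the pairs with $D\ge\delta$ form a $G_\delta$ subset of $X^2$. We use Mycielski's theorem \cite[19.1]{Ke} in this form: if $C$ is a compact metric space without isolated points and $G_r\subseteq C^r$ is a dense $G_\delta$ for each $r$, then $C$ contains a Cantor set whose $r$-tuples of distinct points all lie in $G_r$.

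The space $M(X)$ of probability measures on $X$ is a system, which we equip with the Kantorovich metric. This metric is jointly convex, so Fatou's lemma gives
\begin{equation}\label{fatou}
D\Big(\int\mu_\omega\,dP(\omega),\int\mu'_\omega\,dP(\omega)\Big)\le\int D(\mu_\omega,\mu'_\omega)\,dP(\omega)
\end{equation}
for measurable families of measures. In particular $D(\mu,\mu')\le\int D\,d\lambda$ for every coupling $\lambda$ of $\mu$ and $\mu'$.

We work over a fixed minimal system $W$. The reader may take for $W$ the one-point system.

\begin{definition}
An extension $X$ of $W$ is \emph{almost distal over $W$} if $D$ vanishes on every proximal set contained in a fibre. It is \emph{separably distal over $W$} if every such set is separable for $D$.
\end{definition}

The first property implies the second. From now on \emph{admissible} stands for one of the two, fixed once and for all.

\begin{lemma}\label{myc}
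\begin{enumerate}
\item The closure of an uncountable proximal $\delta$-scrambled set contains a proximal $\delta$-scrambled Cantor set.
\item Let $X$ be separably distal over $W$ and let $\nu\in M(X)$ be carried by a fibre. Assume that $\nu^\N$-almost every sequence is proximal. Then, for every $\varepsilon>0$ and $\nu$-almost every $x$, one has $\nu\{x':D(x,x')<\varepsilon\}>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Remove the countably many points that have a countable neighbourhood in the set. The closure $C$ of the remainder has no isolated point, and the required $G_\delta$ conditions hold on dense sets of tuples of $C$. Apply Mycielski's theorem.

(2) Suppose that the Borel set where the inequality fails has positive measure, and let $\nu'$ be the restriction of $\nu$ to it. Then $\nu'$ has no atom, so its support has no isolated point. For the powers of $\nu'$, almost every tuple is proximal and almost every pair satisfies $D\ge\varepsilon$. Mycielski's theorem gives a proximal $\varepsilon$-scrambled Cantor set in a fibre, a contradiction.
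\end{proof}

The next lemma is classical.

\begin{lemma}\label{lift}
Let $\phi:X\to Y$ be a factor map of minimal systems, $S\subseteq Y$ a proximal set and $x\in\phi^{-1}(S)$. Then $x$ belongs to a proximal set that is mapped onto $S$.
\end{lemma}
\begin{proof}
Let $\beta\N$ act on $X$ and $Y$; see \cite{Au} for the facts used here. By compactness, the elements of $\beta\N\setminus\N$ that are constant on $S$ form a non-empty left ideal. It contains a minimal left ideal $I$. Each $y\in S$ is fixed by an idempotent $v_y\in I$, and $pv_y=p$ for all $p\in I$. So $\phi(v_yx)=v_y\phi(x)=v_yy=y$, and any $p\in I$ is constant on $\{x\}\cup\{v_yx:y\in S\}$.
\end{proof}

\begin{lemma}\label{closure}
Admissibility passes to subsystems, to fibre products over $W$, to inverse limits of sequences, and from a minimal system to its factors over $W$.
\end{lemma}
\begin{proof}
On a product or an inverse limit with metric $\sum_k2^{-k}d_k$ one has $D\le\sum_k2^{-k}D_k$, and the projections of a proximal set are proximal. The last assertion follows from Lemma \ref{lift}.
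\end{proof}

\subsection{Extensions and towers}

For a factor map $\pi:X\to Y$ let $R_\pi=\{(x,x'):\pi x=\pi x'\}$. The extension is \emph{proximal} (\emph{asymptotic}) if all pairs of $R_\pi$ are proximal (asymptotic). It is proximal exactly when every minimal subset of $R_\pi$ lies in the diagonal. Looking at a minimal subset of the $\omega$-limit set of a tuple, one sees that \emph{the preimage of a proximal set under a proximal extension is proximal}. Compositions, products and inverse limits of proximal extensions are proximal.

The extension is \emph{isometric} if there is a continuous invariant function $\rho$ on $R_\pi$ which is a metric on each fibre. By compactness, $\rho$ and $d$ are then uniformly equivalent on $R_\pi$.

A \emph{relatively invariant measure} (RIM) for $\pi$ is a continuous equivariant map $y\mapsto\mu_y$ from $Y$ to $M(X)$ with $\mu_y(\pi^{-1}y)=1$.

A \emph{tower over $Y$} is a family of minimal systems $(Y_\beta)_{\beta\le\eta}$, where $\eta$ is a countable ordinal, such that $Y_0=Y$, each \emph{step} $Y_{\beta+1}\to Y_\beta$ is proximal or isometric, and $Y_\beta$ is the inverse limit of its predecessors when $\beta$ is a limit ordinal. Its \emph{top} is $Y_\eta$.

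\section{Towers built from measures}\label{towers}

Throughout this section $\pi:X\to Y$ is a factor map of minimal systems. A \emph{convex family} for $\pi$ is a non-empty closed invariant set $Q\subseteq M(X)$ of measures, each carried by a single fibre, such that the set $Q_y$ of those carried by $\pi^{-1}y$ is convex for every $y$. It is an extension of $Y$.

The first lemma is Glasner's \cite{Gl}. We include the proof because we need to prescribe $Q$.

\begin{lemma}\label{glasner}
Let $Q$ be a convex family. There are minimal sets $Y'\subseteq Q$ and $X'\subseteq X\times_YY'$ such that $Y'\to Y$ and $X'\to X$ are proximal and $X'\to Y'$ has a RIM.
\end{lemma}
\begin{proof}
By Zorn's lemma we may assume that $Q$ contains no smaller convex family. Let $E\subseteq Q$ be non-empty, closed and invariant. The barycentres of the measures carried by single fibres of $E$ form a convex family, which must be $Q$. Hence $E$ contains all the extreme points of all the sets $Q_y$.

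Let $Y'$ be a minimal subset of $Q$, and let $\kappa$ be a probability measure on $Y'\cap Q_y$, with barycentre $b$. Taking for $E$ the $\omega$-limit set of $b$, we find $n_k\to+\infty$ such that $T^{n_k}b$ tends to an extreme point $e$ of some $Q_{y'}$. Every limit of $T^{n_k}\kappa$ is carried by $Q_{y'}$ and has barycentre $e$. So $T^{n_k}\kappa\to\delta_e$. In particular $Y'\to Y$ is proximal.

Let $X'$ be a minimal subset of $X\times_YY'$; then $X'\to X$ is proximal. Take $\mu\in Y'$ and lift it to a measure $\tilde\mu$ on $X'$. The second marginal $\kappa$ of $\tilde\mu$ is carried by the fibre of $Y'$ that contains $\mu$. Applying the last paragraph to $(\kappa+\delta_\mu)/2$, we get $T^{n_k}\mu\to e$ and $T^{n_k}\kappa\to\delta_e$. Hence $T^{n_k}\tilde\mu\to e\times\delta_e$, and this measure is carried by $X'$. The set of $\mu\in Y'$ for which $\mu\times\delta_\mu$ is carried by $X'$ is thus non-empty, closed and invariant. So it is $Y'$, and $\mu\mapsto\mu\times\delta_\mu$ is a RIM.
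\end{proof}

The pseudo-metrics in the next proof are McMahon's \cite{Mc}. Results similar to alternative (3) appear in \cite{AGHSY,Dai}.

\begin{lemma}\label{mcmahon}
If $\pi$ has a RIM, then one of the following holds.
\begin{enumerate}
\item $\pi$ is an isomorphism.
\item $\pi$ factors through a non-trivial isometric extension of $Y$ which has a RIM.
\item Some fibre contains a proximal $\delta$-scrambled Cantor set.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(\mu_y)$ be the RIM and $S_y=\supp\mu_y$. The map $y\mapsto S_y$ is lower semicontinuous. Let $R_r$ be the closure of $\bigcup_yS_y^r$ in $X^r$. By minimality $R_1=X$.

Let $N\subseteq R_{r+1}$ be closed and invariant, and put $N[x]=\{\xi\in X^r:(x,\xi)\in N\}$. For $x,x'\in\pi^{-1}y$ define
$$\rho_N(x,x')=\mu_y^r\big(N[x]\,\triangle\,N[x']\big).$$
The measures of $N[x]$, of $N[x]\cap N[x']$ and of $N[x]\cup N[x']$ are upper semicontinuous invariant functions. By minimality the first one is a constant $c$. Since
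$$\rho_N(x,x')=2c-2\mu_y^r(N[x]\cap N[x'])=2\mu_y^r(N[x]\cup N[x'])-2c,$$
the function $\rho_N$ is continuous on $R_\pi$. It is invariant, and it is a pseudo-metric on each fibre. The quotient of $X$ by its zero set is an isometric extension of $Y$, and the images of the $\mu_y$ form a RIM for it. So (2) holds unless all the $\rho_N$ vanish, which we now assume.

\emph{Claim.} A closed invariant subset of $R_r$ with non-empty interior equals $R_r$.

This is clear for $r=1$. Assume it for $r$, and let $N\subseteq R_{r+1}$ be closed, invariant, and contain the non-empty set $(U\times V)\cap R_{r+1}$, with $U\subseteq X$ and $V\subseteq X^r$ open. Suppose that $\mu_y(U)>0$ and pick $x\in U\cap S_y$. Then $N[x]\supseteq V\cap S_y^r$. For any $x'\in\pi^{-1}y$ the closed set $N[x']$ agrees with $N[x]$ almost everywhere, so it also contains $V\cap S_y^r$. Now consider the set of $\xi\in R_r$ such that $S_y\times\{\xi\}\subseteq N$, where $y$ is the point below $\xi$. It is invariant, and closed by lower semicontinuity. By what precedes it contains the non-empty open set $\{\xi\in V\cap R_r:\mu_y(U)>0\}$. So it is $R_r$, and $N=R_{r+1}$. This proves the claim.

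Integrating $\mu_y^r$ against an invariant measure of $Y$ gives an invariant measure with support $R_r$. By the claim and Poincar\'e recurrence, the set $G_r$ of points whose $\omega$-limit set is $R_r$ is a dense $G_\delta$ of $R_r$.

If $O\subseteq R_r$ is open and dense and $U\subseteq R_r$ is open, then the open set $\{y:S_y^r\cap U\cap O\ne\emptyset\}$ is dense in $\{y:S_y^r\cap U\neq\emptyset\}$. Let $U$ run through a countable base and apply Baire's theorem. We obtain $y$ such that $G_r\cap S_y^r$ is a dense $G_\delta$ of $S_y^r$ for every $r$.

If $R_2$ is the diagonal, the RIM is a continuous equivariant section of $\pi$, and (1) follows from minimality. Otherwise $S_y$ has no isolated point, since such a point $x$ would give $(x,x)\in G_2$. Mycielski's theorem then provides a Cantor set in $S_y$ whose $r$-tuples of distinct points lie in $G_r$. It is proximal because $R_r$ meets the diagonal, and $\delta$-scrambled for $\delta=\max_{R_2}d$.
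\end{proof}

Now assume that $X$ is separably distal over $Y$. We construct factor maps $\pi_\alpha:X_\alpha\to Y_\alpha$ of minimal systems, starting from $\pi_0=\pi$, and taking inverse limits at countable limit ordinals.

Given $\pi_\alpha$, \emph{choose any convex family $Q_\alpha$ for it}. Lemma \ref{glasner} gives $\pi'_\alpha:X'_\alpha\to Y'_\alpha$ with a RIM. By induction, $X'_\alpha\to X$ is proximal and $X'_\alpha$ embeds in $X\times Y'_\alpha$. So each fibre of $\pi'_\alpha$ is identified, distances along orbits included, with a subset of a fibre of $\pi$. This excludes alternative (3) of Lemma \ref{mcmahon}. If $\pi'_\alpha$ is an isomorphism we stop. Otherwise let $Y_{\alpha+1}\to Y'_\alpha$ be the isometric extension given by (2), and put $X_{\alpha+1}=X'_\alpha$.

\begin{proposition}\label{scheme}
Whatever the families $Q_\alpha$, the construction stops at a countable ordinal. It yields a tower over $Y$, whose isometric steps have RIMs, and a proximal factor map over $Y$ from its top onto $X$.
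\end{proposition}
\begin{proof}
The images $F_\alpha$ of $R_{\pi_\alpha}$ in $X^2$ are closed and decrease with $\alpha$. Since $X^2$ is second countable, it is enough to show that $F_{\alpha+1}\neq F_\alpha$ as long as the construction continues.

The set $R_{\pi_{\alpha+1}}$ is the zero set of a non-zero continuous invariant function $\rho$ on $R_{\pi'_\alpha}$. Two points of $R_{\pi'_\alpha}$ with the same image in $X^2$ are proximal, because $X'_\alpha\to X$ is proximal. So $\rho$ takes the same value at them. Hence the image of a pair with $\rho>0$ belongs to $F_\alpha\setminus F_{\alpha+1}$.

The tower is $Y_0\leftarrow Y'_0\leftarrow Y_1\leftarrow Y'_1\leftarrow\cdots$. If the construction stops at $\alpha$, its top is $Y'_\alpha\cong X'_\alpha$.
\end{proof}

\section{Li--Yorke pairs of Haar measures}\label{haar}

In this section $X$ is minimal and admissible, and $\pi:X\to Y$ is a factor map over $W$. We look for an admissible convex family for $\pi$.

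Run the construction of Section \ref{towers} a first time, taking for $Q_\alpha$ the set of all measures carried by fibres. We get a tower, which we relabel $(Y_\beta)_{\beta\le\eta}$, and a factor map $\theta:Y_\eta\to X$ over $Y$. Nothing is known about the Li--Yorke pairs of this tower. It only serves to select measures. Let $h^\beta$ be the RIM of the step $Y_{\beta+1}\to Y_\beta$ when this step is isometric, and write $m_\beta$ for the image in $Y_\beta$ of a measure $m\in M(Y_\eta)$.

\begin{definition}
A measure $m\in M(Y_\eta)$ is a \emph{Haar measure} if $m_0$ is a Dirac mass and
$$m_{\beta+1}=\int h^\beta_y\,dm_\beta(y)$$
for every isometric step. We denote the set of Haar measures by $\HH$, and its image in $M(X)$ by $Q$.
\end{definition}

Haar measures exist above every point of $Y$: integrate $h^\beta$ at isometric steps, take any lift at proximal steps, and pass to the limit at limit ordinals. The defining conditions are closed, invariant, and affine above each point of $Y$. So $Q$ is a convex family for $\pi$.

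We want to couple Haar measures so that the sampled points form a proximal set. Proximality is not a closed condition, and the times at which the points meet depend on the sample. The next lemma overcomes this at an isometric step. A law on sequences is \emph{exchangeable} if it is invariant under finite permutations.

\begin{lemma}\label{isostep}
Let $Z\to Z_0$ be an isometric extension with a RIM $h$, and let $A$ be a compact metric space. Let $P$ be an exchangeable law of sequences $(a_i,y_i)$ in $A\times Z_0$, under which $\{y_i:i\in\N\}$ is almost surely proximal. Then $P$ lifts to an exchangeable law of sequences $(a_i,z_i)$ in $A\times Z$ such that
\begin{enumerate}
\item $\{z_i:i\in\N\}$ is almost surely proximal;
\item given the whole sequence $(a_k,y_k)$, each $z_i$ has law $h_{y_i}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a proximal sequence $\mathbf y=(y_i)$, let $C(\mathbf y)$ be the set of proximal sequences $(z_i)$ with $z_i$ in the fibre $Z_{y_i}$. Two close points of a fibre stay close at all times. Therefore $C(\mathbf y)$ is \emph{compact}.

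We first show that $C(\mathbf y)$ carries a probability measure with marginals $h_{y_i}$. By a diagonal argument there are $n_k\to+\infty$ and $y_\infty$ with $T^{n_k}y_i\to y_\infty$ for all $i$. The restrictions of the $T^{n_k}$ to $Z_{y_i}$ are equicontinuous. Passing to a subsequence, we may assume that for every $i$ they converge uniformly to a map $\varphi_i:Z_{y_i}\to Z_{y_\infty}$. As $h$ is continuous and equivariant, $\varphi_i$ sends $h_{y_i}$ to $h_{y_\infty}$. Choose $\zeta$ with law $h_{y_\infty}$, and then choose each $z_i$ according to $h_{y_i}$ conditioned on $\varphi_i=\zeta$. Then $z_i$ has law $h_{y_i}$, and $T^{n_k}z_i\to\zeta$ for all $i$.

Let $\KK$ be the set of lifts of $P$, exchangeable or not, that satisfy (1) and (2). The last paragraph and the Jankov--von Neumann selection theorem \cite[18.1]{Ke} show that $\KK$ is not empty. It is convex and stable under finite permutations.

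It is also closed. Condition (2) says that $\int f\cdot g(z_i)=\int f\cdot h_{y_i}(g)\,dP$ for all continuous $f$ on $(A\times Z_0)^\N$ and $g$ on $Z$, so it passes to weak limits. As for (1), the map $\mathbf y\mapsto C(\mathbf y)$ has a Borel graph and compact values, so it is Borel \cite[28.8]{Ke}. By Lusin's theorem it is continuous on a compact set $B$ of probability at least $1-\varepsilon$. Its graph over $B$ is closed, and has mass at least $1-\varepsilon$ for every element of $\KK$. The same then holds for every weak limit, and $\varepsilon$ is arbitrary.

Average an element of $\KK$ over the permutations of the first $r$ indices and let $r\to\infty$. Any limit point is an exchangeable element of $\KK$.
\end{proof}

\begin{lemma}\label{coupling}
Let $K\subseteq Q$ be a compact proximal set lying above one point of $W$, and let $\sigma$ be a probability measure on $K$. There are a standard probability space $(\Omega,P)$ and a measurable family $\nu_{\omega,\mu}\in M(X)$, indexed by $\Omega\times K$, with the following properties.
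\begin{enumerate}
\item For $\sigma$-almost every $\mu$, one has $\int\nu_{\omega,\mu}\,dP(\omega)=\mu$.
\item For almost every $\omega$, the measure $\nu_\omega=\int\nu_{\omega,\mu}\,d\sigma(\mu)$ is carried by a fibre over $W$, and $\nu_\omega^\N$-almost every sequence is proximal.
\end{enumerate}
\end{lemma}
\begin{proof}
Lift $\sigma$ to a probability measure $\tilde\sigma$ on $\HH$. By transfinite induction we construct compatible exchangeable laws of sequences $(m^i,\xi^i_\beta)_{i\in\N}$ in $\HH\times Y_\beta$ such that
\begin{enumerate}
\item[(a)] the $m^i$ are independent with law $\tilde\sigma$;
\item[(b)] given $m^i$, the point $\xi^i_\beta$ has law $m^i_\beta$;
\item[(c)] $\{\xi^i_\beta:i\in\N\}$ is almost surely proximal.
\end{enumerate}

Let $\xi^i_0$ be the point that carries $m^i_0$. These points lie in the image of $K$ in $Y$, so (c) holds.

At a proximal step, disintegrate $\int\delta_m\times m_{\beta+1}\,d\tilde\sigma(m)$ over $\HH\times Y_\beta$. Choose the points $\xi^i_{\beta+1}$ independently according to this kernel, given the pairs $(m^i,\xi^i_\beta)$. Then (b) holds, and so does (c), because the preimage of a proximal set is proximal.

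At an isometric step, apply Lemma \ref{isostep} with $A=\HH$. Property (b) follows from part (2) of that lemma and the definition of Haar measures.

At a limit ordinal, take the projective limit of the laws. A set whose countably many projections are proximal is proximal, so (c) persists.

Let $\mu_i\in K$ and $x_i\in X$ be the images of $m^i$ and $\xi^i_\eta$ under $\theta$. The sequence $(\mu_i,x_i)$ is exchangeable. By de Finetti's theorem \cite[Theorem 1.1]{Ka}, there is a random probability measure $\kappa_\omega$ on $K\times X$ such that, given $\omega$, the pairs $(\mu_i,x_i)$ are independent with law $\kappa_\omega$. By (a) and the law of large numbers, the first marginal of $\kappa_\omega$ is almost surely $\sigma$. So we can write
$$\kappa_\omega=\int\delta_\mu\times\nu_{\omega,\mu}\,d\sigma(\mu).$$
By (b) the mean of $\kappa_\omega$ is $\int\delta_\mu\times\mu\,d\sigma(\mu)$, which gives (1). The second marginal of $\kappa_\omega$ is $\nu_\omega$, and the $x_i$ lie above the same point of $W$ as $K$. Thus (c) gives (2).
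\end{proof}

\begin{proposition}\label{key}
The convex family $Q$ is admissible.
\end{proposition}
\begin{proof}
{\bf Case 1: $X$ is almost distal over $W$.}

Let $K=\{\mu,\mu'\}\subseteq Q$ be a proximal pair above one point of $W$, and apply Lemma \ref{coupling} to the uniform measure on $K$. For almost every $\omega$, almost every pair for $\nu_\omega\times\nu_\omega$ is proximal, hence asymptotic. The same is true for $\nu_{\omega,\mu}\times\nu_{\omega,\mu'}$, which is absolutely continuous with respect to $\nu_\omega\times\nu_\omega$. So $D(\nu_{\omega,\mu},\nu_{\omega,\mu'})=0$, and \eqref{fatou} gives $D(\mu,\mu')=0$.

{\bf Case 2: $X$ is separably distal over $W$.}

Suppose that $Q$ is not. By Lemma \ref{myc} (1), some fibre of $Q$ over $W$ contains a proximal $\delta$-scrambled Cantor set $K$. Apply Lemma \ref{coupling} to a non-atomic measure $\sigma$ on $K$, and fix $0<\varepsilon<\delta/3$.

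Enlarge $\Omega$ so that it also carries points $c_1(\omega),c_2(\omega),\dots$ of $X$, chosen independently with law $\nu_\omega$. By Lemma \ref{myc} (2) and Fubini's theorem, the $D$-balls of radius $\varepsilon$ about these points almost surely cover $X$ up to a $\nu_\omega$-null set. Let $B_k(\omega)$ be the $k$-th ball with the earlier ones removed, and put
$$p_\mu(\omega,k)=\nu_{\omega,\mu}(B_k(\omega)).$$
For $\sigma$-almost every $\mu$, hence for uncountably many $\mu$, part (1) of Lemma \ref{coupling} holds and $\sum_kp_\mu(\omega,k)=1$ almost surely. The space $L^1(\Omega\times\N)$ is separable. So two distinct such measures $\mu,\mu'$ satisfy $\|p_\mu-p_{\mu'}\|_1<\varepsilon$.

For almost every $\omega$ there is a coupling of $\nu_{\omega,\mu}$ and $\nu_{\omega,\mu'}$ under which both points fall in the same $B_k(\omega)$ with probability $\sum_k\min(p_\mu(\omega,k),p_{\mu'}(\omega,k))$. Hence
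$$D(\nu_{\omega,\mu},\nu_{\omega,\mu'})\le2\varepsilon+\sum_k|p_\mu(\omega,k)-p_{\mu'}(\omega,k)|.$$
By \eqref{fatou}, $D(\mu,\mu')\le3\varepsilon<\delta$. This contradicts the choice of $K$.
\end{proof}

\section{The structure theorems}\label{structure}

\begin{theorem}\label{main}
Let $X\to W$ be a factor map of minimal systems. The following statements are equivalent.
\begin{enumerate}
\item $X$ is almost distal (respectively separably distal) over $W$.
\item There are a tower $(Y_\beta)_{\beta\le\eta}$ over $W$, all of whose members are almost distal (respectively separably distal) over $W$, and a proximal factor map $Y_\eta\to X$ over $W$.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma \ref{closure} shows that (2) implies (1).

Assume (1), and run the construction of Section \ref{towers} for $X\to W$, keeping $X_\alpha$ admissible as follows. If $X_\alpha$ is admissible, Proposition \ref{key} applied to $\pi_\alpha$ provides an admissible convex family, which we take as $Q_\alpha$. Then $Y'_\alpha\subseteq Q_\alpha$ is admissible. By Lemma \ref{closure}, so is $X'_\alpha\subseteq X_\alpha\times_WY'_\alpha$. The same lemma takes care of limit ordinals.

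By Proposition \ref{scheme} we obtain a tower over $W$ whose top is a proximal extension of $X$. The top is isomorphic to the last $X'_\alpha$, so it is admissible. The other members of the tower are factors of the top, so they are admissible too.
\end{proof}

From now on $W$ is the one-point system. In the almost distal case, the condition on the members of the tower reduces to a condition on each step. Consider two types of extensions $Z\to Y$ of minimal systems.
\begin{enumerate}
\item[(A)] Any two points of $Z$ with asymptotic images are asymptotic. In particular the extension is asymptotic.
\item[(I)] The extension is isometric, and for every asymptotic pair $(y,y')$ of $Y$, each point above $y$ is asymptotic to some point above $y'$.
\end{enumerate}

\begin{corollary}\label{cor:ad}
A minimal system has no Li--Yorke pair if and only if it is a factor of the top of a tower over the one-point system whose steps are of type {\rm (A)} or {\rm (I)}. In that case the factor map can be taken of type {\rm (A)}.
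\end{corollary}
\begin{proof}
If $X$ is almost distal, take the tower of Theorem \ref{main}. Under a proximal extension, points with asymptotic images are proximal. So the proximal steps and the map onto $X$ are of type (A). The isometric steps are of type (I) by Lemma \ref{lift}.

Conversely, by Lemma \ref{closure} it is enough to check that steps of both types preserve almost distality. Let $Y$ be almost distal and let $z,z''\in Z$ be proximal. Their images are asymptotic, which settles type (A). For type (I), choose $z'$ asymptotic to $z$ in the fibre of $z''$. Then $z'$ and $z''$ are proximal points in a fibre of an isometric extension, so they are equal.
\end{proof}

An asymptotic extension is an isomorphism for every invariant measure. Indeed, the relatively independent self-joining is carried by asymptotic pairs, hence by the diagonal, by Poincar\'e recurrence. So the tower of Corollary \ref{cor:ad} is a tower of measurable isometric extensions for all the ergodic measures of $X$ at once. That each of these measures is distal was proved in \cite{BGKM}.

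\begin{corollary}\label{cor:countable}
Let $X$ be a minimal system that is not Li--Yorke chaotic, or more generally one that has no uncountable $\delta$-scrambled set for any $\delta$. Then $X$ is the image of the top of a tower over the one-point system under a proximal factor map, in such a way that no fibre of this map, and no fibre of a proximal step, contains an uncountable $\delta$-scrambled set for any $\delta$.
\end{corollary}
\begin{proof}
The system is separably distal. Apply Theorem \ref{main}, and recall that the fibres of a proximal extension are proximal sets.
\end{proof}

The condition in Theorem \ref{main} characterizes separably distal systems, not the smaller class of systems with countable scrambled sets. We do not know whether, for $X$ in that smaller class, the fibres in Corollary \ref{cor:countable} can be chosen without any uncountable scrambled set.

\section{Two examples}\label{examples}

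\subsection{The last asymptotic extension is needed}

This already happens for constant-length substitutions; for related examples see \cite{He,BKY}. Let $X$ be the subshift of the primitive substitution
$$\tau(0)=001000,\qquad\tau(1)=110121,\qquad\tau(2)=222212.$$
Its columns are the permutations $\mathrm{id},\mathrm{id},(01),\mathrm{id},(12),\mathrm{id}$. Each of the seven two-letter words $ab$ of $X$ gives a fixed point $\tau^\infty(a).\tau^\infty(b)$, which we write $a.b$. The points $0.0$ and $1.0$ are distinct and asymptotic, so $X$ is infinite. As $\tau$ has no coincidence, $X$ has no Li--Yorke pair \cite[Section 3]{BDM}. Let $\pi$ be the factor map onto the $6$-odometer, as in \cite[Section 2]{BDM}. The seven fixed points form the fibre $\pi^{-1}(0)$.

\begin{proposition}
$X$ is not the top of a tower over the one-point system.
\end{proposition}
\begin{proof}
Suppose it is, and let $\beta$ be the first ordinal such that $\phi:X\to Y_\beta$ is not constant on the fibres of $\pi$. Then $\beta$ is a successor, and $\phi$ sends each fibre of $\pi$ into a fibre of the step $Y_\beta\to Y_{\beta-1}$. We show that $\phi$ is constant on $\pi^{-1}(0)$.

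If the step is isometric, $\phi$ identifies any two of the seven points that share their right half or their left half. This links all seven.

If the step is proximal, it is asymptotic, because $Y_\beta$ is almost distal. So $\phi$ identifies every pair in the $\omega$-limit set of $(b.b,\,b'.b')$. For $g\in\{\mathrm{id},(01),(12)\}$ the columns $\mathrm{id},g$ occur consecutively, so this set contains $(b.g(b),\,b'.g(b'))$. Hence $\phi$ is constant on each of the triples
$$\{0.0,\ 1.1,\ 2.2\},\qquad\{0.1,\ 1.0,\ 2.2\},\qquad\{0.0,\ 1.2,\ 2.1\},$$
and again on all seven points.

The fibres above the integers are shifts of $\pi^{-1}(0)$. A pair in any other fibre is exhausted by central blocks $(\tau^j(b),\tau^j(b'))$, so it is a limit of shifts of pairs $(b.b,\,b'.b')$. Thus $\phi$ is constant on every fibre of $\pi$, a contradiction.
\end{proof}

\subsection{Closed sets create Li--Yorke pairs}

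Let $\alpha$ be irrational and consider the minimal distal map $T(x,y)=(x+\alpha,y+x)$ of $\T^2$. Choose integers $2\le t_1<t_2<\cdots$ such that the fractional parts $x_j$ of $t_j\alpha$ decrease to $0$. Choose $0<r_j<1/2$ such that the intervals $[x_j,x_j+r_j]$ are disjoint in $\T$. Define
$$f(x,y)=\Big(1-\frac{|y|}{x-x_j}\Big)\Big(1-\frac{x-x_j}{r_j}\Big)\quad\text{if }|y|<x-x_j<r_j,$$
and $f=0$ outside these triangles. Then $f$ is continuous off $E=\{(0,0)\}\cup\{(x_j,0):j\ge1\}$. An orbit meets $E$ at most once, because
$$T^{t'-t}(t\alpha,0)=\big(t'\alpha,\ \tfrac12(t'-t)(t+t'-1)\alpha\big).$$

Let $X\subseteq\T^2\times[0,1]^\Z$ be the closure of the set of points $(w,(f(T^nw))_{n\in\Z})$, where the orbit of $w$ misses $E$. It is a minimal almost one-to-one extension of $\T^2$. Two points above the same $w$ differ in at most one coordinate, so $X$ has no Li--Yorke pair. Its maximal equicontinuous factor $\pi:X\to\T$ is given by the coordinate $x$.

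Veech's construction \cite{Ve} replaces $\T$ by the closure $Y$ of $\{\pi^{-1}(x):x\notin\Z\alpha\}$ in the space of closed subsets of $X$. This is an almost one-to-one, hence proximal, extension of $\T$. Let $F^+,F^-\in Y$ be limit points of these fibres as $x\to0$ from the right and from the left. For every $j$, the set $T^{t_j}F^+$ contains a point whose coordinate of index $0$ in $[0,1]^\Z$ equals $1$, whereas this coordinate vanishes on $T^{t_j}F^-$. So $(F^+,F^-)$ is a Li--Yorke pair of $Y$. The classical tower of $X$ thus leaves the class of almost distal systems at its first proximal step.

\end{document}
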